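\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\bD{\mathbb{D}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\bxi{\boldsymbol \xi}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{The Stochastic Wave Equation with Multiplicative Fractional Noise:
necessary and sufficient conditions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the wave equation on $\bR^d$ with a multiplicative Gaussian
noise of Hurst index $H$ in time and spectral measure $\mu$ in space. For every
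$d\geq 1$, every $H\in(0,1)$ and every $\mu$, we find a necessary and
sufficient condition for a Skorohod solution to exist for all initial data
which are Fourier transforms of finite measures. When $H>1/2$ and the spatial
covariance is non-negative, this condition reduces to the one for additive
noise if $d\leq 5$, and is strictly stronger in every dimension $d\geq 6$. For
constant initial data and $\mu(d\xi)=|\xi|^{-\alpha}d\xi$, the exact range of
existence is $\alpha>d-2H-1$ if $d\geq 2$, and $\alpha>1/2-2H$ if $d=1$. For
constant initial data and $H\leq 1/2$, we characterize all the admissible
measures $\mu$.
\end{abstract}

{\em MSC 2020 subject classification:} Primary 60H15; secondary 60H07, 42B10

{\em Keywords and phrases:} stochastic wave equation, hyperbolic Anderson
model, fractional Brownian motion, Wiener chaos, spherical averages

\section{Introduction}

This article is concerned with the solvability of the Cauchy problem
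\begin{eqnarray}
\label{wave} \frac{\partial^2 u}{\partial t^2}(t,x)&=&\Delta u(t,x)+u\dot W(t,x),
\quad t>0,\ x\in\bR^d,\\
\nonumber u(0,x)&=&u_0(x),\qquad \frac{\partial u}{\partial t}(0,x)=u_1(x).
\end{eqnarray}
The noise is determined by an index $H\in(0,1)$ and a symmetric tempered
measure $\mu$ on $\bR^d$. It is an isonormal Gaussian process
$W=\{W(\varphi);\varphi\in\cH\cP\}$, where $\cH\cP$ is the completion of the
real Schwartz space $\cS(\bR^{1+d})$ for
$$\langle\varphi,\psi\rangle_{\cH\cP}=\int_{\bR^{1+d}}\cF\varphi(\tau,\xi)
\overline{\cF\psi(\tau,\xi)}\,\nu(d\tau)\mu(d\xi),\qquad
\nu(d\tau)=c_H|\tau|^{1-2H}d\tau .$$
Here $\cF\phi(\xi)=\int e^{-i\xi\cdot x}\phi(x)dx$ and
$c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. The spatial covariance is the
distribution $f=\cF\mu$. We write $f\geq 0$ if it is a non-negative measure;
this is assumed only where stated. The initial data are taken in the class
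$\cA$ of real-valued Fourier transforms of finite complex measures, which
contains the constants.

Equation (\ref{wave}) is understood in the mild form
\begin{equation}\label{mild}
u(t,x)=w(t,x)+\int_0^t\int_{\bR^d}G(t-s,x-y)u(s,y)W(\delta s,\delta y),
\end{equation}
with a Skorohod integral. The function $w$ solves the problem without noise,
and $G$ is the wave kernel. We use the notation $\jb{x}=(1+|x|^2)^{1/2}$.

Suppose first that $H>1/2$. For $u_0=1$, $u_1=0$ and the Riesz kernel, i.e.
$\mu(d\xi)=|\xi|^{-\alpha}d\xi$ with $0<\alpha<d$, Balan \cite{B12} proved that
a solution exists if $\alpha>d-2$. She asked whether this is necessary, and what
the condition is for a general kernel. Balan and Song \cite{BS17} extended the
existence result to general kernels, in any dimension, under Dalang's condition
\cite{D99}:
\begin{equation}\label{dalang}
\int_{\bR^d}\jb{\xi}^{-2}\mu(d\xi)<\infty .
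\end{equation}
The work closest to ours is by Chen, Deya, Song and Tindel \cite{CDST}. For
$d\leq 3$ and $f\geq 0$, they showed that the exact condition is
\begin{equation}\label{additive}
\int_{\bR^d}\jb{\xi}^{-(2H+1)}\mu(d\xi)<\infty ,
\end{equation}
their existence theorem allowing any $u_0$ with integrable Fourier transform and
any bounded $u_1$. By \cite{BT10}, (\ref{additive}) is the exact condition for
the equation with additive noise, in every dimension. It is therefore natural to
expect that the restriction $d\leq 3$, under which $G$ is non-negative, can be
removed.

Without the assumption $f\geq 0$, most of the known results concern $d=1$ and
$\mu(d\xi)=|\xi|^{1-2H_1}d\xi$. The condition $H_1>1/4$ is necessary and
sufficient if $H=1/2$ \cite{BJQ}, and sufficient if $H>1/2$ \cite{SSX}. For
time-independent noise (formally $H=1$), the exact condition is $H_1>-1/4$
\cite{WXZ}. For $H\geq 1/2$ and $\mu(d\xi)=|\xi|^{-\alpha}d\xi$, with $\alpha$
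possibly negative, Chen, Lee and Xia \cite{CLX} conjectured that the additive
condition, which for the wave equation reads $\alpha>d-2H-1$, suffices for
multiplicative noise.

Our main result (Theorem \ref{main}) holds for all $d$, $H$ and $\mu$. It states
that (\ref{wave}) has a solution for all $u_0,u_1\in\cA$ if and only if
\begin{equation}\label{K}
K:=\sup_{\eta\in\bR^d}\int_{\bR^d}
\frac{\max_{\pm}\jb{\,|\eta+\xi|\pm|\eta|\,}^{1-2H}}{1+|\eta+\xi|^2}\,\mu(d\xi)
<\infty .
\end{equation}
For $H=1/2$, this is the condition used in \cite{CD08}. The integral at $\eta=0$
is the one in (\ref{additive}). The theorem and the estimates behind it have the
following consequences.
\begin{itemize}
\item (Theorem \ref{riesz}) Let $\mu(d\xi)=|\xi|^{-\alpha}d\xi$ with $\alpha<d$,
and $u_0=1$, $u_1=0$. For every $H\in(0,1)$, a solution exists if and only if
$\alpha>d-2H-1$ when $d\geq 2$, and $\alpha>1/2-2H$ (i.e. $H+H_1>3/4$) when
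$d=1$. Thus, for the wave equation, the conjecture of \cite{CLX} holds exactly
when $d\geq 2$.
\item (Theorems \ref{low-dim} and \ref{high-dim}) Let $H>1/2$. Condition
(\ref{additive}) implies (\ref{K}) for all $f\geq 0$ if and only if $d\leq 5$.
If $d\geq 6$, the exponent $2$ in (\ref{dalang}) cannot be increased for general
$f\geq 0$. If $d\geq 9$, (\ref{additive}) is not sufficient even for $u_0=1$,
$u_1=0$.
\item (Theorem \ref{rough}) Let $H\leq 1/2$, $u_0=1$, $u_1=0$. For all $d$ and
$\mu$, a solution exists if and only if the first two terms of its chaos
expansion have finite variance, and this is an explicit condition on $\mu$.
\end{itemize}

The use of the Fourier--Laplace transform of the chaos kernels comes from
\cite{BCC,CDST}. We add to it a weighted estimate (Lemma \ref{key}), which
removes the time frequencies one by one while the space frequencies stay fixed.
It requires no positivity of $G$ or $f$. We also show that symmetrization costs
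much less than the usual factor $n!$ (Lemma \ref{sym}); this is why no smallness
is needed in (\ref{K}). The role of the dimension can be read from (\ref{K}).
For $H>1/2$, the regularity of the noise in time gives no gain on the sphere
$|\eta+\xi|=|\eta|$, and in high dimensions the positivity of $f$ does not
prevent $\mu$ from concentrating on such spheres.

Two questions are not settled here.

1. For the single initial condition $u_0=1$, $u_1=0$ and $H>1/2$, we have no
explicit criterion covering all measures $\mu$. In particular, we do not know
whether (\ref{additive}) suffices for this initial condition and all $f\geq 0$
when $d=6$, when $d=7$ and $H\leq 5/6$, or when $d=8$ and $H\leq 3/4$.

2. We do not address the existence of a density for $u(t,x)$, which is the other
problem raised in \cite{B12}.

\section{Preliminary Results}

Throughout, we set
$$a=1-2H\in(-1,1),\qquad \theta=\max(2H-1,0)<1,\qquad
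\jb{x}_\lambda=(\lambda^2+|x|^2)^{1/2}.$$
The letters $C,c$ denote positive constants which may change from line to line.
They do not depend on the order $n$ of the chaos, unless this is indicated.

\subsection{The kernels $f_n(\cdot,t,x)$}

For $r\geq 0$, let $G_r(s)=r^{-1}\sin(rs)1_{\{s>0\}}$, with
$G_0(s)=s1_{\{s>0\}}$, so that $\cF G(s,\cdot)(\xi)=G_{|\xi|}(s)$. If
$u_0=\cF m_0$ and $u_1=\cF m_1$, then $w(s,\cdot)$ is the Fourier transform of
the measure
$$w_s(d\eta)=\cos(s|\eta|)m_0(d\eta)+G_{|\eta|}(s)m_1(d\eta).$$
Iteration of (\ref{mild}) leads to the kernels
$$f_n(\cdot,t,x)=G(t-t_n,x-x_n)\cdots G(t_2-t_1,x_2-x_1)w(t_1,x_1)
1_{\{0<t_1<\ldots<t_n<t\}}.$$
We identify $f_n=f_n(\cdot,t,x)$ with its Fourier transform in
$x_1,\ldots,x_n$, which is the bounded function
\begin{equation}\label{fn}
f_n({\bf t},\bxi)=1_{\{t_1>0\}}\int_{\bR^d}e^{-i\eta_n\cdot x}
\prod_{j=1}^nG_{|\eta_j|}(t_{j+1}-t_j)\,w_{t_1}(d\eta).
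\end{equation}
Here and below, $t_{n+1}=t$, $\eta_0=\eta$ and $\eta_j=\eta+\xi_1+\ldots+\xi_j$.

Let $\cH$ be the complex Hilbert space of distributions on $\bR$ with norm
$\|g\|_\cH^2=\int|\cF g|^2d\nu$. The Fourier transform identifies the
complexification of $\cH\cP$ with $L^2(\nu\otimes\mu)$. For a kernel written as
in (\ref{fn}), we put
$$\|f_n\|^2=\int_{\bR^{nd}}\|f_n(\cdot,\bxi)\|^2_{\cH^{\otimes n}}
\,\mu(d\xi_1)\ldots\mu(d\xi_n)\in[0,\infty].$$
Thus $f_n\in\cH\cP^{\otimes n}$ exactly when $\|f_n\|<\infty$. We denote by $S_q$
the symmetrization in the first $q$ pairs $(t_j,\xi_j)$, and put
$\tilde f_n=S_nf_n$.

\subsection{The space $\cH$}

We will use the following elementary bound, for $-1<b\leq 0$:
\begin{equation}\label{conv}
\int_\bR|x-y|^b\jb{y}^{|b|-2}dy\leq C\jb{x}^b,\quad x\in\bR .
\end{equation}
This is clear for $|x|\leq 1$. For $|x|>1$, the region $|x-y|\geq|x|/2$
contributes at most $C|x|^b$, and its complement at most $C|x|^{-1}$.

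Let $\|\psi\|_*^2=(4\pi^2c_H)^{-1}\int|\cF\psi(\tau)|^2|\tau|^{-a}d\tau$ be the
dual norm of $\cH$. By the Plancherel theorem and the Cauchy--Schwarz
inequality,
\begin{equation}\label{dual}
\Big|\int g({\bf t})\prod_{j=1}^n\psi_j(t_j)d{\bf t}\Big|\leq
\|g\|_{\cH^{\otimes n}}\prod_{j=1}^n\|\psi_j\|_* .
\end{equation}
If $\chi\in C_0^\infty(\bR)$, the rapid decay of $\cF\chi$ (together with
(\ref{conv}), when $a>0$) gives
\begin{equation}\label{modulated}
\|\chi e^{i\omega\cdot}\|_*^2\leq C_\chi\jb{\omega}^{-a},\quad\omega\in\bR .
\end{equation}

\begin{lemma}\label{H}
a) If $\Delta$ is a bounded interval and $\phi\in C^1(\overline\Delta)$, then
multiplication by $\phi1_\Delta$ has norm at most
$C(\sup_\Delta|\phi|+\int_\Delta|\phi'|)$ on $\cH$.

b) If $\Delta_1,\ldots,\Delta_n$ are consecutive intervals of equal length and
$g_i\in\cH$ is supported in $\overline{\Delta}_i$, then
$\|\sum_ig_i\|_\cH^2\leq Cn^\theta\sum_i\|g_i\|_\cH^2$.

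\noindent In both cases, $C$ depends only on $H$.
\end{lemma}

\noindent{\bf Proof:} a) The Hilbert transform is bounded on
$L^2(|\tau|^ad\tau)$ for $|a|<1$ (see \cite{HMW}). Hence multiplication by
$1_{(0,\infty)}$ is bounded on $\cH$. Translations are isometries, so the
indicators of intervals are uniformly bounded multipliers. If
$\Delta=(s_0,s_1)$, it remains to write
$\phi1_\Delta=\phi(s_0)1_\Delta+\int_\Delta\phi'(s)1_{(s,s_1)}ds$.

b) The case $a=0$ is trivial. If $a>0$, then $\|g\|_\cH^2$ is a multiple of
$\iint|g(s)-g(s')|^2|s-s'|^{-1-a}dsds'$. For almost every $(s,s')$, at most two
of the differences $g_i(s)-g_i(s')$ are non-zero, so the inequality holds with
$C=2$.

Let $a<0$. By scaling, we may take $\Delta_i=(i-1,i]$. Choose
$\chi\in C_0^\infty(-3/2,1/2)$ equal to $1$ near $[-1,0]$. For $|i-j|\geq 3$,
$\langle g_i,g_j\rangle_\cH$ is the action of $g_i\otimes\overline{g_j}$ on
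$$H(2H-1)\chi(s-i)\chi(s'-j)|s-s'|^{2H-2}.$$
This function is supported in a square of side $2$, and each of its derivatives
is $O(|i-j|^{2H-2})$. Its norm in the dual of $\cH^{\otimes 2}$ is therefore
$O(|i-j|^{2H-2})$. Using the Cauchy--Schwarz inequality for $|i-j|\leq 2$, we get
$$|\langle g_i,g_j\rangle_\cH|\leq C\jb{i-j}^{2H-2}\|g_i\|_\cH\|g_j\|_\cH
\quad\mbox{for all } i,j.$$
The result follows, since $\sum_{|l|<n}\jb{l}^{2H-2}\leq Cn^{2H-1}$. $\Box$

\subsection{Malliavin Calculus}

We denote by $I_n$ the multiple Wiener integral and by $\delta$ the Skorohod
integral with respect to $W$ (see \cite{nualart}). Since neither $G$ nor $f$ need
be a measure, we formulate (\ref{mild}) by duality with Wick exponentials. This
is the $S$-transform of white noise analysis.

Let $\cT$ be the set of real $\varphi\in\cS(\bR^{1+d})$ such that $\cF\varphi$
has compact support. For $\varphi\in\cT$, let
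$\cE_\varphi=\exp(W(\varphi)-\frac12\|\varphi\|_{\cH\cP}^2)$ and
$$V_\varphi(s,y)=\int e^{-i(\tau s+\xi\cdot y)}\overline{\cF\varphi(\tau,\xi)}\,
\nu(d\tau)\mu(d\xi).$$
The function $V_\varphi$ is smooth and bounded, and
$\langle g,\varphi\rangle_{\cH\cP}=\int gV_\varphi$ for $g\in\cS(\bR^{1+d})$. The
Skorohod integral satisfies
$E[\delta(v)\cE_\varphi]=E[\cE_\varphi\langle v,\varphi\rangle_{\cH\cP}]$. Pairing
(\ref{mild}) with $\cE_\varphi$, we arrive at the following definition.

\begin{definition}\label{def}
A family $\{u(t,x);t\in[0,T],x\in\bR^d\}$ of square-integrable functionals of $W$
is a {\bf solution of (\ref{wave})} on $[0,T]$ if, for each $\varphi\in\cT$, the
function $U(t,x)=E[u(t,x)\cE_\varphi]$ is continuous and satisfies, in the sense
of distributions,
\begin{equation}\label{potential}
U(t,\cdot)=w(t,\cdot)+\int_0^tG(t-s,\cdot)*(V_\varphi U)(s,\cdot)ds,\quad t\leq T.
\end{equation}
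When no interval is mentioned, this is required for all $T>0$.
\end{definition}

\begin{proposition}\label{chaos}
There is a solution on $[0,T]$ if and only if
\begin{equation}\label{series}
\sum_{n\geq 1}n!\|\tilde f_n(\cdot,t,x)\|^2<\infty\quad\mbox{for all }
t\leq T,\ x\in\bR^d .
\end{equation}
The solution is then unique and equals $w(t,x)+\sum_{n\geq 1}J_n(t,x)$, where
$J_n(t,x)=I_n(\tilde f_n(\cdot,t,x))$.
\end{proposition}

\noindent{\bf Proof:} Let $\hat f_n$ be the Fourier transform of (\ref{fn}) in
${\bf t}$. The $n$-th term of the Picard series for (\ref{potential}) is
$$U_n(t,x)=\int\hat f_n\,(\overline{\cF\varphi})^{\otimes n}\,
d(\nu\otimes\mu)^{\otimes n}.$$
Since $|\hat f_n|\leq C_TT^{2n}/n!$, the series $w+\sum_{n\geq 1}U_n$ converges
uniformly to a continuous solution of (\ref{potential}). It is the only one, by
Gronwall's lemma and the bound
$\|G(s,\cdot)*g\|_{L^2(B_R)}\leq s\|g\|_{L^2(B_{R+s})}$ for concentric balls.

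If $u(t,x)=\sum_{n\geq 0}I_n(g_n)$ with $g_n$ symmetric, then
$E[u(t,x)\cE_\varphi]=\sum_n\langle g_n,\varphi^{\otimes n}\rangle$. This shows
that (\ref{series}) is sufficient. Conversely, let $u$ be a solution. Replacing
$\varphi$ by $z\varphi$ and comparing powers of $z\in\bR$, we get $g_0=w(t,x)$
and $\langle g_n,\varphi^{\otimes n}\rangle=U_n(t,x)$ for all $\varphi\in\cT$. By
polarization and complex linearity, the space-time Fourier transforms of $g_n$
and $\tilde f_n$ have the same integral against every tensor product of
functions in $C_0^\infty(\bR^{1+d})$. They are locally integrable, so they agree
almost everywhere. This gives (\ref{series}) and uniqueness. $\Box$

\begin{remark}\label{strong}
{\rm Condition (\ref{series}) is also the existence criterion in
\cite{B12,CDST}, so Definition \ref{def} agrees with the definitions given there
whenever both apply. In our existence results we obtain in addition
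$\sum_n(n-1)!\|S_{n-1}f_n\|^2<\infty$. Hence the chaos expansion
$\sum_{n\geq 1}I_{n-1}(f_n(\cdot,\bullet,t,x))$ of the integrand in (\ref{mild})
converges in $L^2(\Omega;\cH\cP)$. Since $\delta$ is closed, its sum belongs to
${\rm Dom}\,\delta$ and has Skorohod integral $u(t,x)-w(t,x)$.}
\end{remark}

\section{Existence of the Solution}

In this section, we compare the norms of the kernels with integrals involving
only the space frequencies. For $\lambda>0$ and $r,r'\geq 0$, let
$$k_\lambda(r,r')=\frac{\max_\pm\jb{r'\pm r}_\lambda^a}{\jb{r'}_\lambda^2},\qquad
\Lambda_n(\lambda,\eta)=\int_{\bR^{nd}}\prod_{j=1}^n
k_\lambda(|\eta_{j-1}|,|\eta_j|)\,\mu(d\xi_1)\ldots\mu(d\xi_n).$$
We write $k=k_1$ and $\Lambda_n=\Lambda_n(1,0)$. Thus
$K=\sup_\eta\Lambda_1(1,\eta)$, and (\ref{additive}) says that
$\Lambda_1<\infty$. The function $k_\lambda$ is non-increasing in $\lambda$. (For
$a>0$, write it as
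$(\jb{r+r'}_\lambda/\jb{r'}_\lambda)^a\jb{r'}_\lambda^{a-2}$.) Since
$\lambda\jb{x}\leq\jb{x}_\lambda\leq\jb{x}$ for $\lambda\leq 1$, we have
\begin{equation}\label{k-lambda}
k_\lambda\leq\max(1,\lambda^{-3})\,k .
\end{equation}

The next lemma is the basic estimate. It involves the weight
$$h_\lambda(\sigma,r)=\big(\jb{|\sigma|-r}_\lambda/\lambda\big)^{|a|}\geq 1,$$
which measures the distance from the light cone.

\begin{lemma}\label{key}
For all $\lambda>0$, $r,r'\geq 0$ and $\sigma\in\bR$,
$$\int_\bR\frac{|\sigma'-\sigma|^a\,h_\lambda(\sigma',r')}
{\jb{\sigma'-r'}_\lambda^2\jb{\sigma'+r'}_\lambda^2}\,d\sigma'
\leq\frac{C}{\lambda}\,k_\lambda(r,r')h_\lambda(\sigma,r),$$
where $C$ depends only on $H$.
\end{lemma}

\noindent{\bf Proof:} By scaling, we may assume that $\lambda=1$. The integrand
equals
$$|\sigma'-\sigma|^a\jb{|\sigma'|-r'}^{|a|-2}\jb{|\sigma'|+r'}^{-2}.$$
If $a\leq 0$, we bound the last factor by $\jb{r'}^{-2}$ and apply (\ref{conv}) on
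each half-line. The integral is at most $C\jb{r'}^{-2}\jb{|\sigma|-r'}^a$. We
conclude using $\jb{r-r'}\leq 2\jb{|\sigma|-r'}\jb{|\sigma|-r}$.

If $a>0$, we use $|\sigma'-\sigma|^a\leq\jb{|\sigma'|+r'}^a+|\sigma|^a$. As
$\jb{\cdot}^{a-2}$ is integrable, the integral is at most
$C\jb{r'}^{-2}(\jb{r'}^a+|\sigma|^a)$. Both terms in parentheses are bounded by
$2\jb{r+r'}^a\jb{|\sigma|-r}^a$. $\Box$

\vspace{3mm}

We now fix $n\geq 1$ and $t>0$, and divide $(0,t]$ into consecutive intervals
$\Delta_1,\ldots,\Delta_n$ of length $t/n$. Let $\cB$ be the set of
non-decreasing sequences $b\in\{1,\ldots,n\}^n$; it has at most $4^n$ elements.
For $b\in\cB$, let
$$n_i=\#\{j;b_j=i\},\qquad f_{n,b}=f_n\prod_{j=1}^n1_{\Delta_{b_j}}(t_j).$$
Since $f_n$ vanishes unless $0<t_1<\ldots<t_n<t$, we have
$f_n=\sum_{b\in\cB}f_{n,b}$.

\begin{lemma}\label{sym}
For $q\in\{n-1,n\}$,
$$q!\,\|S_qf_n\|^2\leq(Cn^\theta)^n\sum_{b\in\cB}n_1!\cdots n_n!\,\|f_{n,b}\|^2 .$$
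\end{lemma}

\noindent{\bf Proof:} Call a box any product
$\Delta_{i_1}\times\ldots\times\Delta_{i_n}$. We take the $n$-th tensor power of
the summation operator in Lemma \ref{H}.b), and integrate in $\bxi$. This shows
that for kernels $g_B$ with time supports in distinct boxes $B$,
$$\Big\|\sum_Bg_B\Big\|^2\leq(Cn^\theta)^n\sum_B\|g_B\|^2 .$$
Now $q!S_qf_n=\sum_b\sum_\pi f_{n,b}\circ\pi$, where $\pi$ runs over the
permutations of the first $q$ variables. Different sequences $b$ give different
boxes. For a given $b$, let $N_b\leq n_1!\cdots n_n!$ be the number of such $\pi$
which fix $b$. The $q!$ terms then occupy $q!/N_b$ boxes, with $N_b$ terms in
each. Therefore
$$\|q!S_qf_n\|^2\leq(Cn^\theta)^n\sum_{b\in\cB}\frac{q!}{N_b}\,N_b^2\,\|f_{n,b}\|^2 .$$
We divide by $q!$. $\Box$

\begin{proposition}\label{upper}
There is a constant $C$, depending only on $H$, such that for all $n\geq 1$,
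$t>0$, $x\in\bR^d$ and $q\in\{n-1,n\}$,
$$q!\,\|S_qf_n(\cdot,t,x)\|^2\leq(Ctn^{\theta-1})^n
\left(\int_{\bR^d}\Lambda_n(n/t,\eta)^{1/2}\,(|m_0|+t|m_1|)(d\eta)\right)^2 .$$
\end{proposition}

\noindent{\bf Proof:} Let $\lambda=n/t$. Fix $b\in\cB$, numbers
$r_0,\ldots,r_n\geq 0$ and $\sigma_0=\pm r_0$, and let
$$g({\bf t})=e^{i\sigma_0t_1}\prod_{j=1}^nG_{r_j}(t_{j+1}-t_j)1_{\Delta_{b_j}}(t_j).$$
In Steps 1 and 2, we prove that
\begin{equation}\label{claim}
\|g\|_{\cH^{\otimes n}}^2\leq\frac{(C/\lambda)^n}{n_1!\cdots n_n!}
\prod_{j=1}^nk_\lambda(r_{j-1},r_j).
\end{equation}

{\em Step 1.} We replace the indicators by exponential weights. Set
$\lambda_0=0$. For $1\leq j\leq n$, set $\lambda_j=n_{b_j}\lambda$ if $j<n$ and
$b_{j+1}=b_j$, and $\lambda_j=\lambda$ otherwise. Along the $n_i$ indices with
$b_j=i$, the values of $\lambda_j/\lambda$ are $n_i,\ldots,n_i,1$. Since
$m!\leq m^{m-1}$ and $m\leq 2^m$ for $m\geq 1$, it follows that
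\begin{equation}\label{lambdas}
\prod_{j=1}^n\frac{\lambda_j}{\lambda}\geq\prod_{i=1}^nn_i!,\quad
\sum_{j=1}^n\frac{|\lambda_j-\lambda_{j-1}|}{\lambda}\leq 2n,\quad
\prod_{j=2}^n\max\Big(1,\frac{\lambda_{j-1}}{\lambda_j}\Big)\leq 2^n .
\end{equation}
Define on $\bR^n$ the function
$$F({\bf t})=e^{i\sigma_0t_1}\prod_{j=1}^ne^{-\lambda_j(t_{j+1}-t_j)}
G_{r_j}(t_{j+1}-t_j).$$
Let $s_j$ be the left endpoint of $\Delta_{b_j}$, and $s_{n+1}=t$. Then
$$g({\bf t})=F({\bf t})\,e^{\sum_j\lambda_j(s_{j+1}-s_j)}\prod_{j=1}^n
1_{\Delta_{b_j}}(t_j)e^{(\lambda_{j-1}-\lambda_j)(t_j-s_j)}.$$
We have $\lambda_j=\lambda$ whenever $s_{j+1}\neq s_j$, so the first exponential
is at most $e^{\lambda t}=e^n$. By Lemma \ref{H}.a), the $j$-th factor of the
product is a multiplier on $\cH$ of norm at most
$Ce^{|\lambda_j-\lambda_{j-1}|/\lambda}$. By (\ref{lambdas}),
$\|g\|_{\cH^{\otimes n}}\leq C^n\|F\|_{\cH^{\otimes n}}$.

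{\em Step 2.} The Laplace transform of $G_r$ at $z$ is $(z^2+r^2)^{-1}$, and
$|(\lambda+i\sigma)^2+r^2|=\jb{\sigma-r}_\lambda\jb{\sigma+r}_\lambda$. We compute
$\cF F(\tau_1,\ldots,\tau_n)$ in the variables $t_{j+1}-t_j$, and then put
$\sigma_j=\sigma_0-\tau_1-\ldots-\tau_j$. This gives
$$\|F\|^2_{\cH^{\otimes n}}=c_H^n\int_{\bR^n}\prod_{j=1}^n
\frac{|\sigma_j-\sigma_{j-1}|^a}
{\jb{\sigma_j-r_j}_{\lambda_j}^2\jb{\sigma_j+r_j}_{\lambda_j}^2}
\,d\sigma_1\ldots d\sigma_n .$$
We insert the factor $h_{\lambda_n}(\sigma_n,r_n)\geq 1$ and integrate in the
order $\sigma_n,\ldots,\sigma_1$. By Lemma \ref{key}, the integration in
$\sigma_j$ turns the weight $h_{\lambda_j}(\sigma_j,r_j)$ into at most
$$C\lambda_j^{-1}k_{\lambda_j}(r_{j-1},r_j)\,h_{\lambda_j}(\sigma_{j-1},r_{j-1}).$$
For $j\geq 2$, we continue by using
$h_{\lambda_j}\leq\max(1,\lambda_{j-1}/\lambda_j)h_{\lambda_{j-1}}$. At the end,
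$h_{\lambda_1}(\sigma_0,r_0)=1$. Since $k_{\lambda_j}\leq k_\lambda$, relation
(\ref{claim}) follows from (\ref{lambdas}).

{\em Step 3.} We have
$$\cos(r_0s)=\frac{e^{ir_0s}+e^{-ir_0s}}{2},\qquad
G_{r_0}(s)=e^{ir_0s}\int_0^se^{-2ir_0v}dv\quad(s>0).$$
By Lemma \ref{H}.a), the last integral, restricted to $(0,t)$, is a multiplier on
$\cH$ of norm at most $Ct$. We apply (\ref{claim}) with $r_j=|\eta_j|$, integrate
in $\bxi$, and use Minkowski's inequality for the integral in (\ref{fn}):
$$n_1!\cdots n_n!\,\|f_{n,b}\|^2\leq(C/\lambda)^n
\left(\int\Lambda_n(\lambda,\eta)^{1/2}(|m_0|+t|m_1|)(d\eta)\right)^2 .$$
Lemma \ref{sym} and the bound $\#\cB\leq 4^n$ complete the proof. $\Box$

\vspace{3mm}

We can now prove the main result.

\begin{theorem}\label{main}
Let $d\geq 1$, $H\in(0,1)$, and let $\mu$ be a symmetric tempered measure on
$\bR^d$. The following statements are equivalent:\\
(i) condition (\ref{K}) holds;\\
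(ii) for all $u_0,u_1\in\cA$, equation (\ref{wave}) has a unique solution;\\
(iii) there is $T>0$ such that (\ref{wave}) has a solution on $[0,T]$ whenever
$u_1=0$ and $u_0\in\cA$ has an integrable Fourier transform.
\end{theorem}

\noindent{\bf Proof:} Assume (i), and let $t\leq T$ with $T\geq 1$. Integrating
successively in $\xi_n,\ldots,\xi_1$ and using (\ref{k-lambda}), we get
$\Lambda_n(n/t,\eta)\leq(T^3K)^n$. By Proposition \ref{upper}, there is $C_T$,
depending also on the data, such that for $q\in\{n-1,n\}$,
\begin{equation}\label{decay}
q!\,\|S_qf_n(\cdot,t,x)\|^2\leq(C_Tn^{\theta-1})^n,\quad n\geq 1,\ t\leq T,\
x\in\bR^d .
\end{equation}
As $\theta<1$, (\ref{series}) holds. This proves (ii). Clearly (ii) implies
(iii). Assume now (iii), and let
$$g_{t,r,r'}(s)=1_{\{s>0\}}\cos(rs)G_{r'}(t-s),\qquad
N(t)=\sup_\eta\int\|g_{t,|\eta|,|\eta+\xi|}\|_\cH^2\,\mu(d\xi).$$

{\em Step 1.} We show that $N$ is bounded on some open interval
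$\Delta\subset(0,T)$. Fix $t\leq T$. For $m\in L^1(\bR^d)$, let
$$Lm(\tau,\xi)=\int_{\bR^d}\cF g_{t,|\eta|,|\eta+\xi|}(\tau)\,m(\eta)d\eta .$$
If $u_0=\cF m$ is real, then $Lm$ is the space-time Fourier transform of
$f_1(\cdot,t,0)$, so $Lm\in L^2(\nu\otimes\mu)$ by Proposition \ref{chaos}. By
complex linearity, this holds for all $m\in L^1(\bR^d)$. Since
$|Lm|\leq t^2\|m\|_{L^1}$ pointwise, the map $L:L^1\to L^2(\nu\otimes\mu)$ has a
closed graph, and hence is bounded.

The function $\cF g_{t,r,r'}(\tau)$ is continuous in $(t,r,r')$. Taking for $m$
the normalized indicators of balls shrinking to $\eta$, we get
$N(t)\leq\|L\|^2<\infty$ by Fatou's lemma. The same lemma shows that $N$ is lower
semicontinuous. Baire's theorem provides the interval $\Delta$.

{\em Step 2.} Fix a real non-zero $\chi\in C_0^\infty(\Delta)$, and let
$\phi(s)=\chi(s)e^{ir's}$. The function
$\phi''+r'^2\phi=(\chi''+2ir'\chi')e^{ir'\cdot}$ has $L^2$-norm at most
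$C\jb{r'}$. Two integrations by parts give
$$\int_\Delta(\phi''+r'^2\phi)(t)\,g_{t,r,r'}(s)\,dt=\phi(s)\cos(rs).$$
We integrate this identity against $\chi(s)e^{-i(r'\pm r)s}$. On the right-hand
side, the real part is $\int\chi^2(s)\cos^2(rs)ds$. This is continuous and
positive in $r$, with a positive limit at infinity, so it is bounded below by
some $c>0$. By (\ref{dual}) and (\ref{modulated}),
$$c^2\leq C\jb{r'}^2\jb{r'\pm r}^{-a}\int_\Delta\|g_{t,r,r'}\|_\cH^2\,dt .$$
Hence $k(r,r')\leq C\int_\Delta\|g_{t,r,r'}\|^2_\cH dt$ for all $r,r'\geq 0$, and
$K\leq C\int_\Delta N(t)dt<\infty$. $\Box$

\section{Constant Initial Condition}

In this section, $u_0=1$ and $u_1=0$, as in \cite{B12}. Then $m_0=\delta_0$, and
only the numbers $\Lambda_n=\Lambda_n(1,0)$ matter.

\begin{proposition}\label{constant}
a) If $\sup_n\Lambda_n^{1/n}<\infty$, then (\ref{decay}) holds and (\ref{wave})
has a solution.

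b) For all $n\geq 1$ and $t>0$, there is $c_{n,t}>0$ such that
$\|\tilde f_n(\cdot,t,x)\|^2\geq c_{n,t}\Lambda_n$. Hence, if $\Lambda_n=\infty$
for some $n$, there is no solution on any interval $[0,T]$.
\end{proposition}

\noindent{\bf Proof:} a) This follows from Proposition \ref{upper} and
(\ref{k-lambda}).

b) For $1\leq j\leq n$, fix a smooth function $\chi_j$ which increases from $0$
to $1$, with $\chi_j'$ supported in the interior of $\Delta_j$. Fix $\bxi$ and
let $r_j=|\eta_j|$. Starting from $\omega_0=0$, choose $\omega_j=\pm r_j$ such
that $\jb{\omega_j-\omega_{j-1}}^a=\max_\pm\jb{r_j\pm r_{j-1}}^a$. Let
$$\psi_j(s)=\big(\chi_j''(s)+2i\omega_j\chi_j'(s)\big)e^{i(\omega_j-\omega_{j-1})s}.$$
By (\ref{modulated}), $\|\psi_j\|_*^2\leq C_{n,t}/k(r_{j-1},r_j)$. Since
$e^{i\omega_{j-1}s}\psi_j(s)=(\partial_s^2+r_j^2)(\chi_j(s)e^{i\omega_js})$, we
have
$$\int G_{r_j}(s'-s)e^{i\omega_{j-1}s}\psi_j(s)ds=e^{i\omega_js'}\quad
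\mbox{for } s'\geq jt/n .$$
On the support of $\psi_1\otimes\ldots\otimes\psi_n$ the times are increasing, so
$n!\tilde f_n=f_n$ there. Integrating successively in $t_1,\ldots,t_n$, we obtain
$$n!\int\tilde f_n({\bf t},\bxi)\prod_{j=1}^n\psi_j(t_j)d{\bf t}
=e^{-i\eta_n\cdot x}e^{i\omega_nt}.$$
By (\ref{dual}),
$\|\tilde f_n(\cdot,\bxi)\|_{\cH^{\otimes n}}^2\geq c_{n,t}\prod_jk(r_{j-1},r_j)$.
It remains to integrate in $\bxi$. $\Box$

\vspace{3mm}

When $H\leq 1/2$, the two parts of this proposition give a complete answer.

\begin{theorem}\label{rough}
Let $H\leq 1/2$, $d\geq 1$, $u_0=1$, $u_1=0$, and let $\mu$ be any symmetric
tempered measure. Equation (\ref{wave}) has a solution if and only if
(\ref{additive}) holds and
$$Q:=\int_{\bR^{2d}}\frac{\mu(d\xi_1)\mu(d\xi_2)}
{\jb{\xi_1}^{2H}\jb{\xi_2}^{2H}\jb{\xi_1+\xi_2}^2}<\infty .$$
\end{theorem}

\noindent{\bf Proof:} Here $a\geq 0$ and $k(r,r')=\jb{r+r'}^a\jb{r'}^{-2}$. The
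integrand of $\Lambda_2$ is at least
$\jb{\xi_1}^{a-2}\jb{\xi_2}^a\jb{\xi_1+\xi_2}^{-2}$, which dominates the integrand
of $Q$ when $|\xi_1|\leq|\xi_2|$. Hence $Q\leq 2\Lambda_2$, and the necessity
follows from Proposition \ref{constant}.b).

Conversely, let $\Lambda_1,Q<\infty$, and put $\mu'(d\xi)=\jb{\xi}^{a-1}\mu(d\xi)$.
We first note that
\begin{equation}\label{shift}
\iint\jb{\zeta+\xi_1+\xi_2}^{-2}\mu'(d\xi_1)\mu'(d\xi_2)\leq Q\quad
\mbox{for all }\zeta\in\bR^d .
\end{equation}
Indeed, $\jb{\cdot}^{-2}=\cF B$ for a non-negative integrable function $B$, the
Bessel kernel. If $\mu'$ is finite, the left-hand side equals
$\int e^{-i\zeta\cdot x}(\cF\mu'(x))^2B(x)dx$. Since $\cF\mu'$ is real, this is
largest at $\zeta=0$. The general case follows by restricting $\mu'$ to centered
balls, and monotone convergence.

We say that step $j$ is a descent if $\jb{\eta_j}<\jb{\eta_{j-1}}/2$. Step $1$ is
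not a descent, since $\eta_0=0$. We have:
$$\begin{array}{lll}
\mbox{at a descent:}&\jb{\xi_j}\leq 2\jb{\eta_{j-1}},&
k(|\eta_{j-1}|,|\eta_j|)\leq C\jb{\eta_{j-1}}^a\jb{\eta_j}^{-2};\\[1mm]
\mbox{otherwise:}&\jb{\xi_j}\leq 3\jb{\eta_j},&
k(|\eta_{j-1}|,|\eta_j|)\leq C\jb{\eta_j}^{a-2}.
\end{array}$$
Fix one of the at most $2^n$ possible sets of descents. It splits
$\{1,\ldots,n\}$ into runs $\{j,\ldots,l\}$, in which $j$ is the only step that is
not a descent. A run with $l=j$ contributes at most $C\jb{\xi_j}^{a-2}$ to the
integrand of $\Lambda_n$. A run with $l>j$ contributes at most
\begin{align*}
&C^{l-j+1}\jb{\eta_j}^{2a-2}\jb{\eta_l}^{-2}\prod_{i=j+1}^{l-1}\jb{\eta_i}^{a-2}\\
&\qquad\leq C^{l-j+1}\jb{\xi_j}^{a-1}\jb{\xi_{j+1}}^{a-1}\jb{\eta_l}^{-2}
\prod_{i=j+2}^{l}\jb{\xi_i}^{a-2}.
\end{align*}
We integrate the last expression first in $(\xi_j,\xi_{j+1})$, using
(\ref{shift}), and then in $\xi_{j+2},\ldots,\xi_l$. The result is at most
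$C^{l-j+1}Q\Lambda_1^{l-j-1}$, uniformly in $\eta_{j-1}$. Treating the runs from
the last to the first, we get $\Lambda_n\leq C^n(1+\Lambda_1+Q)^n$. Proposition
\ref{constant}.a) applies. $\Box$

\vspace{3mm}

We turn to the Riesz kernel. The following terminology is also used in the next
section. Given $\eta$, write $r=|\eta|$ and $r'=|\eta+\xi|$. We call $\xi$
{\em resonant} if $r\geq 1$ and $r/2\leq r'\leq 2r$, and we denote by
$\mathcal{R}(\eta)$ the integral of $k(r,r')\mu(d\xi)$ over the resonant $\xi$.
For the other values of $\xi$ we have $\jb{r-r'}\geq c\jb{r+r'}$, and so
\begin{equation}\label{nonres}
k(r,r')\leq C\jb{r+r'}^a\jb{r'}^{-2}.
\end{equation}
We say that $\mu$ is homogeneous of degree $\beta>0$ if $\mu(sA)=s^\beta\mu(A)$
for all $s>0$ and all Borel sets $A$. For non-zero $\mu$ of this type,
(\ref{additive}) means that $\beta<2-a=2H+1$.

\begin{lemma}\label{homog}
If $\mu$ is homogeneous of degree $\beta<2-a$, then
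$\sup_\eta\mathcal{R}(\eta)<\infty$.
\end{lemma}

\noindent{\bf Proof:} The resonant $\xi$ lie in the ball $|\xi|\leq 3r$, of mass
$Cr^\beta$, and satisfy $k(r,r')\leq Cr^{\max(a,0)-2}$. This settles the cases
$a\geq 0$ and $\beta\leq 2$.

Let $a<0$ and $\beta>2$. In polar coordinates $\xi=\rho e$, we have
$\mu(d\xi)=\rho^{\beta-1}d\rho\,\mu_0(de)$ for a finite measure $\mu_0$ on the unit
sphere. For resonant $\xi$,
$$|r'-r|=\frac{|r'^2-r^2|}{r'+r}\geq\frac{\rho\,|\rho+2e\cdot\eta|}{3r}.$$
Since $\beta-1+a>0$ and $a>-1$, we obtain
$$\mathcal{R}(\eta)\leq Cr^{-2-a}\sup_{y\in\bR}\int_0^{3r}
\rho^{\beta-1+a}|\rho-y|^ad\rho\leq Cr^{\beta+a-2}\leq C.\quad\Box$$

\begin{theorem}\label{riesz}
Let $H\in(0,1)$, $u_0=1$, $u_1=0$, and $\mu(d\xi)=|\xi|^{-\alpha}d\xi$ with
$-\infty<\alpha<d$. Equation (\ref{wave}) has a solution if and only if
$$\alpha>d-2H-1\quad(d\geq 2),\qquad\alpha>\tfrac12-2H\quad(d=1).$$
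For $d\geq 2$, this condition gives a solution for all $u_0,u_1\in\cA$.
\end{theorem}

\noindent{\bf Proof:} Let $\beta=d-\alpha$. The conditions read $a+\beta<2$ for
$d\geq 2$, and $a+\beta<3/2$ for $d=1$. The first one is equivalent to
$\Lambda_1<\infty$. If $d=1$, we restrict the integral $\Lambda_2$ to
$|\xi_1|\geq 2$ and $|\xi_1+\xi_2|\leq 1$, and get
$$\Lambda_2\geq c\int_2^\infty\rho^{2(a+\beta)-4}d\rho .$$
This is infinite if $a+\beta\geq 3/2$. The necessity follows from Proposition
\ref{constant}.b).

For the sufficiency, let $\gamma=0$ if $d\geq 2$, and
$\gamma=\max(0,a+\beta-1)<1/2$ if $d=1$. In both cases $a+\beta+\gamma<2$. We
claim that
\begin{equation}\label{weight}
\int_{\bR^d}k(|\eta|,|\eta+\xi|)\jb{\eta+\xi}^\gamma\mu(d\xi)\leq C\jb{\eta}^\gamma,
\quad\eta\in\bR^d .
\end{equation}
The resonant part is controlled by Lemma \ref{homog}. If $r<1$ or $r'>2r$, then
$\jb{r'}$ and $\jb{r+r'}$ are comparable with $\jb{\xi}$. By (\ref{nonres}), this
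part is at most $C\int\jb{\xi}^{a-2+\gamma}\mu(d\xi)<\infty$. Finally, the part
where $r\geq 1$ and $r'<r/2$ is at most
$$Cr^{a+\beta-d}\int_{|\zeta|<r/2}\jb{\zeta}^{\gamma-2}d\zeta .$$
This is bounded by $Cr^{a+\beta-2}\log(2+r)\leq C$ if $d\geq 2$, and by
$Cr^{a+\beta-1}\leq Cr^\gamma$ if $d=1$. This proves (\ref{weight}).

Iterating (\ref{weight}) gives $\Lambda_n\leq C^n$, so Proposition
\ref{constant}.a) applies. For $d\geq 2$, (\ref{weight}) is condition (\ref{K}).
$\Box$

\section{Non-negative Kernels}

In this section, $H>1/2$ and $f\geq 0$. We determine the dimensions in which
(\ref{additive}) implies (\ref{K}).

Let $\upsilon$ be the uniform probability measure on the unit sphere of $\bR^d$,
and $\Phi=\cF\upsilon$. We use the classical bound
$|\Phi(x)|\leq C(1+|x|)^{-(d-1)/2}$. Let $\cD=\{1,2,4,\ldots\}$ and
\begin{equation}\label{M}
M(s)=\int e^{-|\xi|^2/s^2}\mu(d\xi)=(4\pi)^{-d/2}s^d\int e^{-s^2|x|^2/4}f(dx).
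\end{equation}
Since $\sum_{s\in\cD}s^{a-2}e^{-|\xi|^2/s^2}\leq C\jb{\xi}^{a-2}$, we have
\begin{equation}\label{sumM}
\sum_{s\in\cD}s^{a-2}M(s)\leq C\Lambda_1 .
\end{equation}
Part a) of the next lemma is well known. Part b) adapts the argument of Mattila
\cite{mattila} for spherical averages.

\begin{lemma}\label{shell}
Let $f\geq 0$ and $\eta\in\bR^d$.

a) For all $s>0$, $\mu(\{\xi;|\eta+\xi|\leq s\})\leq 3M(s)$.

b) For all $r\geq 1$ and $l\in\cD$ with $l\leq 2r$,
$$\mu\big(\{\xi;\,||\eta+\xi|-r|\leq l\}\big)\leq C_d\,l\,r^{(d-1)/2}
\sum_{s\in\cD,\ l\leq s\leq 2r}s^{-(d+1)/2}M(s).$$
\end{lemma}

\noindent{\bf Proof:} Since $f\geq 0$, every non-negative $g\in\cS(\bR^d)$
satisfies
\begin{equation}\label{positive}
\int g(\eta+\xi)\mu(d\xi)\leq(2\pi)^{-d}\int|\cF g(x)|f(dx).
\end{equation}
Part a) follows with $g(\zeta)=e^{-|\zeta|^2/s^2}$. For b), take
$$g(\zeta)=(r/l)^{d-1}\int e^{-|\zeta-ry|^2/l^2}\upsilon(dy).$$
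Then $g(\zeta)\geq c_d$ when $||\zeta|-r|\leq l$, and
\begin{align*}
|\cF g(x)|&\leq Clr^{d-1}e^{-l^2|x|^2/4}(1+r|x|)^{-(d-1)/2}\\
&\leq Clr^{d-1}\sum_{s\in\cD,\ l\leq s\leq 2r}(s/r)^{(d-1)/2}e^{-s^2|x|^2/4}.
\end{align*}
For the last inequality one term is enough: $s=l$ if $|x|\geq 1/l$, and otherwise
the largest $s\leq\min(2r,1/|x|)$. We conclude using (\ref{positive}) and
(\ref{M}). $\Box$

\begin{theorem}\label{low-dim}
Let $H>1/2$ and $f\geq 0$. Assume that $d\leq 5$, or that $d$ is arbitrary and
$\mu$ is homogeneous. If (\ref{additive}) holds, then (\ref{wave}) has a solution
for all $u_0,u_1\in\cA$. If (\ref{additive}) fails, there is no solution for
$u_0=1$, $u_1=0$.
\end{theorem}

\noindent{\bf Proof:} The second statement is Proposition \ref{constant}.b) with
$n=1$. For the first one, we check (\ref{K}). As $a<0$, relation (\ref{nonres}),
Lemma \ref{shell}.a) and (\ref{sumM}) bound the non-resonant part by
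$$C\int\jb{\eta+\xi}^{a-2}\mu(d\xi)\leq C\sum_{s\in\cD}s^{a-2}M(s)\leq C\Lambda_1 .$$
If $\mu$ is homogeneous, Lemma \ref{homog} concludes the proof. In general, for
resonant $\xi$,
$$k(r,r')\leq Cr^{-2}\sum_{l\in\cD,\ l\leq 2r}l^a1_{\{|r'-r|\leq l\}}.$$
We apply Lemma \ref{shell}.b) and sum first over $l$. Since
$\sum_{l\in\cD,\,l\leq s}l^{1+a}\leq Cs^{1+a}$, we obtain
$$\mathcal{R}(\eta)\leq C\sum_{s\in\cD,\ s\leq 2r}
\Big(\frac rs\Big)^{(d-5)/2}s^{a-2}M(s).$$
For $d\leq 5$, this is at most $C\Lambda_1$ by (\ref{sumM}). $\Box$

\vspace{3mm}

The restriction $d\leq 5$ is optimal, as we now show. The second example below is
an orthogonal configuration like that of Lenz in the unit distance problem. The
third is the lattice example of Falconer \cite{falconer}, combined with the
intermediate dimension device of Du \cite{du}.

\begin{theorem}\label{high-dim}
Let $H>1/2$.

a) Let $d\geq 6$ and $2<\kappa\leq 5/2$. There is a covariance kernel $f$ with
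$c|x|^{-\kappa}\leq f(x)\leq C|x|^{-\kappa}$, such that (\ref{K}) fails and
$\int\jb{\xi}^{-\kappa'}\mu(d\xi)<\infty$ for all $\kappa'>\kappa$. In particular,
(\ref{additive}) holds if $\kappa<2H+1$.

b) Let $d\geq 9$, or let $d\in\{7,8\}$ and $H>\frac12+\frac1{d-4}$. There is a
kernel $f\geq 0$ satisfying (\ref{additive}), for which (\ref{wave}) with $u_0=1$,
$u_1=0$ has no solution on any interval $[0,T]$.
\end{theorem}

\noindent{\bf Proof:} a) Since $\kappa\leq(d-1)/2$, we have
$|\Phi(x)|\leq C_0|x|^{-\kappa}$. Let $e$ be a unit vector, $R_j=2^j$, and
\begin{equation}\label{example}
f(x)=4C_0|x|^{-\kappa}+\sum_{j\geq 1}j^{-2}R_j^\kappa\cos(R_je\cdot x)\Phi(R_jx).
\end{equation}
This function and its partial sums lie between $2C_0|x|^{-\kappa}$ and
$6C_0|x|^{-\kappa}$. The first term is a Riesz kernel. The $j$-th term of the
series is the Fourier transform of the measure which spreads the mass
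$\frac12j^{-2}R_j^\kappa$ uniformly on each of the two spheres
$|\xi\pm R_je|=R_j$. Let $\mu$ be the sum of all these spectral measures. By
(\ref{M}) and monotone convergence, $M(s)\leq Cs^\kappa$. Hence $\mu$ is tempered,
$f=\cF\mu$, and the stated integrability holds. Taking $\eta=R_je$ in (\ref{K}),
we get
$$K\geq\tfrac12j^{-2}R_j^\kappa\jb{R_j}^{-2}\to\infty\quad\mbox{as } j\to\infty .$$

b) Let $\beta=2H+1\in(2,3)$, so that $k(0,r)=\jb{r}^{-\beta}$, and write
$x=(x',x'')\in\bR^3\times\bR^{d-3}$. By Proposition \ref{constant}.b), it is enough
to find $f\geq 0$ with $\Lambda_1<\infty$ and $\Lambda_2=\infty$.

{\em Case 1.} $d\geq 9$. Choose $2<\kappa<\min(\beta,5/2)$ and
$\beta+2-\kappa<\gamma<\beta$. Let $f_\kappa$ be the kernel (\ref{example}) on
$\bR^{d-3}$, and
$$f(x)=f_\kappa(x'')+A|x'|^{-\gamma}+\sum_{j\geq 1}j^{-2}R_j^\gamma
\cos(R_je\cdot x'')\exp(-R_j^2|x'|^2).$$
For large $A$, we have $0\leq f(x)\leq C(|x''|^{-\kappa}+|x'|^{-\gamma})$. Each
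term is the Fourier transform of a symmetric non-negative measure. As in a),
$f=\cF\mu$ with $M(s)\leq C(s^\kappa+s^\gamma)$, and so $\Lambda_1<\infty$. The
sets
$$\{(\xi',R_je);\,|\xi'|\leq R_j\}\quad\mbox{and}\quad
\{(0,\xi'');\,|\xi''+R_je|=R_j\}$$
have $\mu$-measure at least $cj^{-2}R_j^\gamma$ and $cj^{-2}R_j^\kappa$,
respectively. If $\xi_1$ lies in the first and $\xi_2$ in the second, then
$|\xi_1+\xi_2|=|\xi_1|\leq 2R_j$. Therefore
$$\Lambda_2\geq cj^{-4}R_j^{\gamma+\kappa-\beta-2}\to\infty\quad\mbox{as }
j\to\infty .$$

{\em Case 2.} $d\in\{7,8\}$. Let $l=d-3$. For a large integer $N$, define $R$ by
$R^{\beta/2}=N^l$. Let $P_R$ be the centered Gaussian law on $\bR^3$ whose
covariance is $R$ times the identity, and
$$\mu_N=R^{\beta/2}P_R\otimes\sum_{z\in\bZ^l}\exp(-|z|^2/N^2)\,\delta_{Rz/N}.$$
By the Poisson summation formula, $\cF\mu_N\geq 0$. Separating the term $z=0$ and
using $\beta<3<l$, we get
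$$\int\jb{\xi}^{-\beta}\mu_N(d\xi)\leq R^{\beta/2}
\big(CR^{-\beta/2}+CN^lR^{-\beta}\big)\leq C .$$
There are at least $cN^l$ points $z\in\bZ^l$ with $N/2\leq|z|\leq N$, and $|z|^2$
takes at most $N^2$ values on them. By the Cauchy--Schwarz inequality, at least
$cN^{2l-2}$ pairs $(z_1,z_2)$ of such points satisfy $|z_1|=|z_2|$. For each of
these pairs, consider
$$\xi_1=(\xi_1',Rz_1/N),\quad\xi_2=(\xi_2',R(z_2-z_1)/N),\quad
|\xi_1'|,|\xi_2'|\leq\sqrt R .$$
Then $|\xi_1|$ and $|\xi_1+\xi_2|$ lie in $[R/2,2R]$ and their squares differ by at
most $4R$. Hence they differ by at most $4$. It follows that
$$\Lambda_2(\mu_N)\geq cN^{2l-2}R^\beta R^{-\beta-2}=cR^{\beta-\beta/l-2}.$$
The last exponent is positive precisely when $H>\frac12+\frac1{d-4}$. Choose $N_j$
with $\Lambda_2(\mu_{N_j})\geq 8^j$, and let $\mu=\sum_j2^{-j}\mu_{N_j}$. Then
$f\geq 0$, $\Lambda_1<\infty$, and $\Lambda_2\geq 2^j$ for all $j$. $\Box$

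\begin{remark}
{\rm Let $d\geq 6$ and $2<\kappa<\min(2H+1,5/2)$. The kernel $|x|^{-\kappa}$
satisfies (\ref{K}) by Theorem \ref{riesz}, while the comparable kernel
(\ref{example}) does not. In these dimensions, solvability is therefore not
determined by the size of $f$.}
\end{remark}

\section{Moments and Malliavin Differentiability}

The chaos estimates allow us to carry over the moment and differentiability
results of \cite{B12} to the whole range of existence, by the hypercontractivity
argument used there.

\begin{proposition}
Let $u$ be one of the solutions obtained in Theorems \ref{main}, \ref{rough},
\ref{riesz} or \ref{low-dim}. For all $p\geq 2$, $j\geq 1$ and $T>0$, we have
$u(t,x)\in\bD^{j,p}$ and $\sup_{t\leq T}\sup_xE|u(t,x)|^p<\infty$. For the solution
with $u_0=1$, $u_1=0$ in Theorem \ref{riesz},
$$\|u(t,x)\|_p\leq C\exp\big(C(p\,t^{2H+2-\beta})^{1/\varrho}\big),\quad t>0,$$
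where $\beta=d-\alpha$, $\varrho=\min(3,2H+2)-\beta$, and $C$ depends only on
$\alpha,d,H$.
\end{proposition}

\noindent{\bf Proof:} By hypercontractivity,
$\|J_n(t,x)\|_p\leq(p-1)^{n/2}\|J_n(t,x)\|_2$. By Meyer's inequalities, the
$\bD^{j,p}$-norm of $J_n(t,x)$ is at most $C_{j,p}n^{j/2}\|J_n(t,x)\|_p$ (see
Sections 1.4 and 1.5 of \cite{nualart}). In each of the four theorems,
(\ref{decay}) holds. These bounds are therefore summable in $n$, uniformly in
$t\leq T$ and $x$.

For the Riesz kernel, scaling gives
$\Lambda_n(\lambda,0)=\lambda^{n(\beta+a-2)}\Lambda_n$, and $\Lambda_n\leq C^n$.
Proposition \ref{upper} then yields
$$E|J_n(t,x)|^2\leq\big(Ct^{2H+2-\beta}n^{-\varrho}\big)^n .$$
The last statement follows, since $\sum_{n\geq 1}(y/n)^{\varrho n/2}\leq Ce^{Cy}$
for $y\geq 0$. $\Box$

\end{document}
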